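\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{demo}{\noindent\emph{\textbf{Proof:}}}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf $\bullet$ #1}\\[1mm]}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\la}{\lambda}
\newcommand{\jt}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The critical decay rate for the stabilization of semilinear damped waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
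We study $\partial^2_{tt}u+\gamma(x)\partial_tu=\Delta u-\alpha u-f(x,u)$ on a compact surface, with $\gamma\geq0$ bounded and $f$ defocusing, of polynomial growth $p$ and analytic in $u$. Assume that the linear semigroup satisfies $\|e^{At}A^{-1}\|=O(t^{-\beta})$. Joly and Laurent proved that all solutions tend to zero if $\beta>2p$, under additional smoothness assumptions. We show that the critical exponent is $\beta=1$. Stabilization holds for every $\beta>1$, whatever $p$ is. For every $\beta<1$, it fails for a cubic equation on a smooth cylinder.
\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with the long-time behavior of the solutions of
\begin{equation}\label{eq}
\partial^2_{tt}u+\gamma(x)\partial_tu=\Delta u-\alpha u-f(x,u)\ \text{ in }\Omega\times\RR_+,\qquad u_{|\partial\Omega}=0,
\end{equation}
with data in $X=H^1_0(\Omega)\times L^2(\Omega)$. We keep the setting of Joly and Laurent \cite{JL20}:
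\begin{enumerate}[(i)]
\item $\Omega$ is a smooth compact connected Riemannian surface, possibly with boundary;
\item $\alpha\geq0$, and $\alpha>0$ if $\partial\Omega=\emptyset$;
\item $\gamma\in L^\infty(\Omega,\RR_+)$ is positive on a set of positive measure;
\item $f$ is of class $C^1$, $f(x,u)u\geq0$, and for some $p\geq1$,
$$|f|+|\nabla_xf|\leq C(1+|u|)^p,\qquad |f'_u|\leq C(1+|u|)^{p-1}.$$
\end{enumerate}
We call $f$ \emph{analytic in $u$} if, for every $R$, the functions $f(x,\cdot)$ extend holomorphically to a common complex neighborhood of $[-R,R]$, with a bound independent of $x$. Let $A$ be the generator of the linear equation ($f=0$) and let
$$h(t)=\|e^{At}\|_{D(A)\to X}.$$
We say that \eqref{eq} is \emph{stabilized} if every solution tends to $0$ in $X$, uniformly for data in bounded subsets of $X\cap(H^{1+\sigma}\times H^\sigma)$, for any $\sigma>0$.

Theorem 1.1 of \cite{JL20} gives stabilization under three assumptions. The function $f$ is smooth and analytic in $u$. The damping is $C^1$, or its support contains that of a $C^1$ damping with the same decay. Finally, $h(t)=O(t^{-\beta})$ with $\beta>2p$. The authors expected $\beta>p$ to suffice. Our first result shows that neither $p$ nor the smoothness in $x$ plays a role.

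\begin{theorem}\label{th1}
Assume {\rm(i)--(iv)} and that $f$ is analytic in $u$. Assume also that
\begin{itemize}
\item[a)] either $\int_0^\infty h(t)\,dt<\infty$,
\item[b)] or $h(t)=o(1/t)$ and $|f''_{uu}|\leq C(1+|u|)^p$.
\end{itemize}
Then \eqref{eq} is stabilized. In particular, this holds if $h(t)=O(t^{-\beta})$ with $\beta>1$.
\end{theorem}

Our second result shows that the exponent $1$ cannot be lowered.

\begin{theorem}\label{th2}
Let $\beta<1$. There exist a compact cylinder $\Omega$ with a smooth metric, a bounded damping $\gamma$ which is positive in the interior of $\Omega$, and functions $V_0>0$ and $g\geq0$ in $C^\infty(\overline\Omega)$, such that the following holds with $\alpha=0$ and $f(x,u)=V_0(x)u+g(x)u^3$.
\begin{itemize}
\item[a)] The linear semigroup satisfies $h(t)=O(t^{-\beta})$.
\item[b)] Some non-zero solution of \eqref{eq}, with data in $H^{1+\sigma}\times H^\sigma$ for some $\sigma>0$, keeps at least half of its energy for all times.
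\end{itemize}
\end{theorem}

Two questions remain open. The first is the borderline case where $h(t)$ is $O(1/t)$ but not $o(1/t)$. The second concerns smooth dampings: the damping of Theorem \ref{th2} is discontinuous, as (iii) allows, and we do not know the critical exponent within the class of $C^1$ dampings.

\medskip
Under the geometric control condition of \cite{BLR}, the semigroup decays exponentially, and semilinear stabilization was obtained in \cite{DLZ,JL13} among others. The use of analyticity in time rests on the splitting between low and high frequencies of Hale and Raugel \cite{HR}. It was applied to unique continuation in \cite{JL13,JL20}, and in finite time by Laurent and Loyola \cite{LL}. For waves without geometric control, \cite{JL20} is the best general result that we know. We follow the same scheme, with two changes. We split with respect to the \emph{time} frequency. This commutes with the equation, which avoids the losses of \cite{JL20}. We then conclude by elliptic unique continuation in imaginary time.

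The rate $1/t$ is the one above which a bounded potential is a small perturbation at high frequencies. Below it, we construct a potential which turns a sparse family of modes into almost undamped ones, by moving their nodes onto the thin strips that carry most of the damping. This resembles the bound states in the continuum of the physics literature \cite{FW}. The cubic term then carries the energy from each of these modes to the next one, of almost double frequency. The transfer is irreversible because it also excites an auxiliary damped mode, called the \emph{idler} in nonlinear optics. This is a discrete analogue of the radiation damping of \cite{SW}. Chains of resonances were used to move energy to high frequencies in \cite{CKSTT}, and G\'erard and Grellier \cite{GG} showed for the Szeg\H{o} equation that a damping may promote such a transfer.

Section \ref{s2} gathers basic facts. Theorem \ref{th1} is proved in Sections \ref{s3} and \ref{s4}. The example is built in Section \ref{s5}, its linear theory is in Section \ref{s6}, and Theorem \ref{th2} is proved in Section \ref{s7}.

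\section{Notations and basic facts}\label{s2}

We set $L=-\Delta+\alpha$ and $U=(u,\partial_tu)$. The energy
$$E=\tfrac12\big(\|L^{1/2}u\|^2+\|\partial_tu\|^2\big)+\int_\Omega\int_0^uf(x,s)\,ds\,dx$$
satisfies $E'=-\|\sqrt\gamma\,\partial_tu\|^2$. Solutions are therefore global and bounded in $X$. Since $e^{At}$ is a contraction, $h$ is non-increasing.

Let $q=\max(8,2p)$. The Strichartz estimate \cite[Theorem 1.1]{BSS}, which is classical if $\partial\Omega=\emptyset$, bounds free waves in $L^q([0,1]\times\Omega)$ by the $H^{1-3/q}\times H^{-3/q}$ norm of their data. Let $u$ solve \eqref{eq} and be bounded in $X$, and let $u^\la$ be its dyadic piece of spatial frequency $\la$. Duhamel's formula and the heat kernel bound $\|e^{-L/\la^2}\|_{L^q\to L^\infty}\leq C\la^{2/q}$ give $\|u^\la\|_{L^q(I,L^\infty)}\leq C\la^{-1/q}$ on any unit interval $I$. Also $\|\partial_tu^\la\|_{L^\infty}\leq C\la$. Summing over $\la$, we get, with $\sigma_0=1/(q+1)$ and uniformly in $I$,
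\begin{equation}\label{stri}
\|u\|_{L^q(I,L^\infty)}\leq C,\qquad\|u(\cdot+s)-u\|_{L^q(I,L^\infty)}\leq C|s|^{\sigma_0}.
\end{equation}

The next lemma will be used for the example.

\begin{lemma}\label{wei}
Let $L\geq1$ be self-adjoint on a Hilbert space and let $B=B_0^*B_0$ with $\|B_0\|\leq2$. Let $A$ be the generator of $v''+Bv'+Lv=0$ in the energy space. Set $P(\tau)=L+i\tau B-\tau^2$. There is a numerical constant $C$ such that, with $M=C+C\sup_{\tau\in\RR}(1+|\tau|)\|P(\tau)^{-1}\|$,
$$\|e^{At}\|\leq Ce^{-t/M},\qquad\Big\|\int_0^te^{A(t-s)}(0,B_0^*z(s))\,ds\Big\|^2\leq C\int_0^te^{-(t-s)/M}\|z(s)\|^2ds.$$
\end{lemma}
\begin{demo}
Let $N=\|P(\tau)^{-1}\|$. Then $\|L^{1/2}P(\pm\tau)^{-1}\|^2\leq N+\tau^2N^2$. If $(A-i\tau)(v,w)=(F_1,F_2)$, then $P(\tau)w=LF_1-i\tau F_2$, so $\|w\|\leq(\sqrt N+2|\tau|N)\|F\|$. Multiplying the second equation by $v$ gives $\|L^{1/2}v\|\leq C(\|w\|+\|F\|)$. Thus the resolvent is bounded by $M$ on $i\RR$. By Wei's theorem \cite[Theorem 1.3]{Wei}, a contraction semigroup on a Hilbert space with this property satisfies $\|e^{At}\|\leq e^{\pi/2-t/M}$.

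If $(v,w)(s)=e^{A^*s}W$, then $2\int_T^\infty\|B_0w\|^2\leq Ce^{-2T/M}\|W\|^2$. Hence $\int_0^\infty e^{s/M}\|B_0w\|^2ds\leq C\|W\|^2$, and the second estimate follows by duality.
\end{demo}

\section{Analytic regularization and unique continuation}\label{s3}

In Sections \ref{s3} and \ref{s4}, the assumptions of Theorem \ref{th1} hold. The \emph{spectrum} of a function of $t\in\RR$ is the support of its Fourier transform. We set $\|G\|_*=\sup_t\int_t^{t+1}\|G(s)\|ds$. For $\mu\geq1$ and a large constant $C_0$, let
$$T(\mu)=1+\inf\{t: C_0\mu h(t)\leq1\},\qquad\epsilon_\mu=T(\mu)/\mu.$$
In both cases a) and b), $h(t)=o(1/t)$, so $\epsilon_\mu\to0$. In case a), $\sum\epsilon_\mu\leq C+C\int h<\infty$, the sum being over dyadic $\mu$.

\begin{lemma}\label{band}
Let $G:\RR\to X$ be bounded with spectrum in $[-2\mu,2\mu]$. Then $U'=AU+G$ has a unique bounded solution with spectrum in this interval. Its spectrum is contained in that of $G$, and $\sup_t\|U(t)\|_X\leq CT(\mu)\|G\|_*$.
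\end{lemma}
\begin{demo}
Let $U$ be such a solution, $m=\sup\|U\|_X$ and $T=T(\mu)$. Bernstein's inequality gives $\|U'\|_X\leq2\mu m$, so $\|U(s)\|_{D(A)}\leq C(\mu m+\|G(s)\|)$. Given $t$, choose $s\in[t-T-1,t-T]$ with $\|G(s)\|\leq\|G\|_*$. Duhamel's formula gives
$$\|U(t)\|_X\leq Ch(T)(\mu m+\|G\|_*)+(T+2)\|G\|_*\leq m/2+CT\|G\|_*.$$
This proves the estimate and uniqueness. The same estimate holds uniformly with $A-\kappa$ in place of $A$, for $0<\kappa\leq1$. Hence $U_\kappa=\int_0^\infty e^{(A-\kappa)s}G(\cdot-s)ds$ is bounded. Since $U_\kappa-U_{\kappa'}$ solves the equation with source $(\kappa'-\kappa)U_{\kappa'}$, this family converges as $\kappa\to0$.
\end{demo}

\begin{prop}\label{ucp}
Let $w$ be a solution of \eqref{eq} for $t\in\RR$, bounded in $X$, with $\gamma\partial_tw=0$. Then $w=0$.
\end{prop}
\begin{demo}
We use a Littlewood--Paley decomposition in time, with pieces $w_\mu$ of spectrum in $\{\mu/2\leq|\tau|\leq2\mu\}$. Set $F=f(x,w)$, $V=f'_u(x,w)$, $z=\partial_tw$ and $b_\mu=\|z_\mu\|_{L^\infty L^2}$. The functions $F$ and $z$ are bounded in $L^2$. Lemma \ref{band} and the equation give
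\begin{equation}\label{bmu}
b_\mu\leq C\epsilon_\mu\|(Vz)_\mu\|_*,\qquad\|w_\mu\|_{L^\infty L^2}\leq Cb_\mu/\mu,\qquad\|Lw_\mu\|_{L^\infty L^2}\leq C(\mu b_\mu+1).
\end{equation}
Recall Agmon's inequality $\|v\|_{L^\infty}^2\leq C\|v\|_{L^2}\|Lv\|_{L^2}$.

\step{Step 1: H\"older regularity}
By \eqref{stri}, $\|V\|_*<\infty$ for the $L^\infty(\Omega)$ norm. In case a), \eqref{bmu} thus gives $\|w_\mu\|_{L^\infty}\leq C(\epsilon_\mu+\mu^{-1/2})$. So $w$ is bounded, and so is $f''_{uu}$ on its range. In both cases, \eqref{stri} now yields $\|V(\cdot+s)-V\|_*\leq C|s|^{\sigma_0}$. The part of $V$ with frequencies above $\mu/16$ is therefore $O(\mu^{-\sigma_0})$. The other part only sees the frequencies of $z$ comparable to $\mu$. Hence
$$b_\mu\leq C\epsilon_\mu\Big(\mu^{-\sigma_0}+\max_{\mu/4\leq\nu\leq4\mu}b_\nu\Big).$$
As $\epsilon_\mu\to0$, the finite quantity $\sup_\mu\min(\mu,R)^{\sigma_0}b_\mu$ is bounded independently of $R$. So $b_\mu\leq C\mu^{-\sigma_0}$. By \eqref{bmu}, for every $\sigma\leq\sigma_0$, the function $w$ belongs to the Banach algebra of bounded complex-valued functions
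$$\Yc=C^\sigma(\RR,L^\infty)\cap C^{1+\sigma}(\RR,L^2).$$
We fix $\sigma<\sigma_0$, so that the translates of $w$ depend continuously on the shift in $\Yc$.

\step{Step 2: analyticity}
For $G\in C^{1+\sigma}(\RR,L^2)$, let $v_\mu$ be the solution of $(\partial_t^2+\gamma\partial_t+L)v_\mu=G_\mu$ given by Lemma \ref{band}, and let $K_NG=\sum_{\mu>N}v_\mu$. As above,
$$\|v_\mu\|_{L^\infty L^2}+\mu^{-1}\|v_\mu\|_{L^\infty L^\infty}\leq C\epsilon_\mu\|G_\mu\|_{L^\infty L^2}.$$
So the norm of $K_N:C^{1+\sigma}(\RR,L^2)\to\Yc$ tends to $0$ as $N\to\infty$.

By Cauchy's estimates, $v\mapsto f(x,v)$ is holomorphic near $w$ in $\Yc$. Fix $N$ so large that $I+K_NV$ is invertible on $\Yc$. The low-frequency part $w_{\leq N}$ has compact spectrum, so $\zeta\mapsto w_{\leq N}(\cdot+\zeta)$ is entire with values in $\Yc$. By the implicit function theorem, the equation
$$v+K_Nf\big(x,w_{\leq N}(\cdot+\zeta)+v\big)=0$$
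has a unique solution $v(\zeta)$ near $w_{>N}$ for small complex $\zeta$, and it is holomorphic in $\zeta$. For real $\zeta$, uniqueness gives $v(\zeta)=w_{>N}(\cdot+\zeta)$. Thus $w$ extends holomorphically to a strip $|\operatorname{Im}t|<r$, with values in $L^\infty(\Omega)$.

\step{Step 3: unique continuation}
The equation and the identity $\gamma\partial_tw=0$ extend to the strip, after reducing $r$. For $t_0\in\RR$, the bounded function $Z(x,s)=\partial_tw(x,t_0+is)$ thus solves
$$\partial_s^2Z+\Delta Z=(\alpha+f'_u(x,w))Z\quad\text{in }\Omega\times(-r,r).$$
This elliptic equation has a bounded potential, and $Z$ vanishes on a set of positive measure. Such a solution has a zero of infinite order \cite{dFG}, hence vanishes identically \cite{Aro}. So $w$ does not depend on $t$. Multiplying $Lw+f(x,w)=0$ by $w$ gives $w=0$.
\end{demo}

\section{Proof of Theorem \ref{th1}}\label{s4}

Let $u$ be a solution and $t_n\to\infty$. A subsequence of $u(t_n+\cdot)$ converges in $C_{loc}(\RR,L^{2p})$ to a solution $w$ which is bounded in $X$. Since $\int_0^\infty\|\sqrt\gamma\partial_tu\|^2<\infty$, we have $\gamma\partial_tw=0$, so $w=0$. Hence $u(t)$ and $f(x,u(t))$ tend to $0$ in $L^2$.

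Let $\chi$ be smooth, equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$. Let $W$ vanish for $t\leq0$ and solve $W'=AW-(0,\chi f(x,u))$. For $t\geq1$, $U-W$ solves the linear equation, so it tends to $0$ in $X$. Let $\phi_N=N\phi(N\cdot)$ with $\phi\in C_c^\infty(\RR)$ and $\int\phi=1$. Moving the time derivatives onto $\phi_N$ and using the equation, we see that $\phi_N*W(t)\to0$ in $X$ for each $N$.

Lemma \ref{band} with $G=e^{i\tau t}G_0$ gives $\|(i\tau-A)^{-1}\|\leq CT(1+|\tau|)$. For $R>0$ we have $\|(R^{-1}+i\tau-A)^{-1}\|\leq R$, so the resolvent identity bounds this operator by $CT(1+|\tau|)$ too. By \eqref{stri}, for $R\geq1$,
$$\|\partial_t(e^{-t/R}\chi f(x,u))\|_{L^2(\RR\times\Omega)}\leq C\sqrt R.$$
Plancherel's theorem applied to $Y=e^{-t/R}W$ then gives
$$\|Y-\phi_N*Y\|_{L^2(\RR,X)}\leq C\sqrt R\ \sup_\tau\ \min\Big(\frac1N,\frac1{|\tau|}\Big)T(1+|\tau|).$$
The supremum tends to $0$ as $N\to\infty$. Moreover $\phi_N*Y=e^{-t/R}(\phi_N*W+O(1/R))$, whose norm in $L^2(\RR,X)$ is $o(\sqrt R)$. Letting $R\to\infty$ and then $N\to\infty$, we obtain $R^{-1}\int_0^\infty e^{-2t/R}\|U\|_X^2dt\to0$. Since $E$ is non-increasing, $E(t)\to0$.

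Finally, $E(t)$ is a continuous function of the data and decreases to $0$. By Dini's theorem, the convergence is uniform on precompact subsets of $X$. This includes the bounded subsets of $X\cap(H^{1+\sigma}\times H^\sigma)$.\hfill$\square$

\section{The example: a cylinder with ridges}\label{s5}

Fix $\eps\in(0,10^{-3})$ with $(1+2\eps)\beta\leq1$, and set $\eps_1=\eps/100$ and $\eps_2=\eps_1/100$. We then take $\delta>0$ small enough, and finally $k_0$ large enough. At \emph{level} $k\geq k_0$, we write $\la=2^k$ and
$$\ell=\frac1{(k+1)(k+2)(k+3)},\qquad\eta=\la^{-\delta},\qquad d=\la^{-1-\eps},\qquad r=e^{-\sqrt k},$$
$$H=\la^{-2}e^{3\sqrt k/2},\qquad\kappa=\la^{-3-2\eps},\qquad T_k=\la^{\eps_1+\eps_2}/\kappa.$$
The notation $a\lesssim b$ means $a\leq\la^{C\delta}b$ with a numerical constant $C$, and $a\approx b$ means $a\lesssim b\lesssim a$. It absorbs powers of $k$ and of $e^{\sqrt k}$, and constants depending on $\delta$.

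\subsection{The metric and the damping}

We take $\Omega=[0,y_*]\times\RR/2\pi\mathbb Z$ with the metric $\rho(y)(dy^2+d\theta^2)$. The interval $[0,y_*]$ consists of the \emph{layer} $[0,1/2]$, followed by the \emph{blocks} $k=k_0,k_0+1,\dots$ Block $k$ consists of $40k+1$ \emph{cells}, numbered from $-20k$ to $20k$. Each cell is followed by a \emph{ridge}, which is an interval of length $2r$. On a ridge of center $y_0$,
$$\rho=1-H\zeta((y-y_0)/r),\qquad\zeta(s)=\exp(-s^2/(1-s^2)).$$
Elsewhere $\rho=1$.

Cells are made of intervals called \emph{gaps}. A gap $I_0$ has length $\ell$. A gap $I_j$, for $1\leq j\leq j_*=\lceil2/\delta\rceil$, has length $\ell(1+\eta^j)$. Set $i_*=\lceil3/\delta\rceil$ and $\Pi_{i_*+1}=I_0$. For $i=i_*,\dots,0$, define by concatenation
$$\Pi_i=\Pi_{i+1}\,|\,\Pi_{i+1}\,|\,\Pi_{i+1}I_0\,|\,\Pi_{i+1}I_1\,|\cdots|\,\Pi_{i+1}I_{j_*}\,|\,\Pi_{i+1}.$$
The marked junction points are the \emph{bars of order $i$}. A cell is a copy of $\Pi_0$ with an additional \emph{end gap} of length $\ell$ on each side. The blocks have length $O(k^{-2})$, so $y_*\leq1$. The function $\rho$ is smooth on $[0,y_*]$, with $0.9\leq\rho\leq1$ and $\int|\rho'|\leq1$.

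On the layer, $\gamma=1$. On block $k$, $\gamma=\gamma^s+\gamma^w$, where:
\begin{itemize}
\item $\gamma^s=\eta^i$ on the \emph{strip} of half-width $d$ around each bar of order $i$, and $\gamma^s=0$ elsewhere;
\item $\gamma^w=1/T_k$, to which we add $\kappa\la^{\eps+\eps_1}$ on one interval of length $\ell\la^{-\eps}$, centered at the middle of a gap $I_0$ of the central cell.
\end{itemize}
Strips of many strengths are needed because a strip which is too strong reflects waves instead of absorbing them.

\subsection{The frequencies}

Set $K_k=2\pi k(k+1)(k+2)(k+3)$. Given integers $m_k$, we define
$$\la_k^2=m_k^2+K_k^2+1,\qquad m'_k=2m_k-m_{k+1},\qquad\nu_k=2\la_k-\la_{k+1},\qquad K_k'^2=\nu_k^2-m_k'^2-1.$$
If $m_k\approx\la$ and $x=m'_k/m_k\in(0,1)$, then
$$K_k'^2+1=x\Big(2(K_k^2+1)-\frac{K_{k+1}^2+1}{2-x}\Big)+O(\la^{-1}).$$
The main term equals $1+\pi^2/\ell^2$ for some $x_k\sim1/(6k^2)$. We start from $m_{k_0}=2^{k_0}$. We choose for $m'_k$ a multiple of $2^{\lfloor0.9k\rfloor+1}$, within $4\cdot2^{0.9k}$ of $x_km_k$ and different from $m_{k_0},\dots,m_k$. This determines $m_{k+1}$.

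Since $\sum x_k$ is small, $2^k/\la_k$ is uniformly close to $1$. The integers $m_k$ and $m'_k$, for $k\geq k_0$, are all distinct. We call them \emph{special}. Both $m_k$ and $m'_k$ are multiples of $2^{\lfloor0.9k\rfloor}$, and
\begin{equation}\label{wn}
\ell K_k=2k\pi,\qquad\ell K_{k+1}=(2k+8)\pi,\qquad\ell K'_k=\pi+O(\la^{-1/20}).
\end{equation}

An integer $m\geq m'_{k_0}$ is \emph{good} if it is at distance at least $m^{0.8}$ from every special integer other than $m$. By divisibility, special integers are good. So is the absolute value of any sum of three terms taken in $\{\pm m_k,\pm m_{k+1},\pm m'_k\}$. Such an absolute value lies in $[m'_k,6m_k]$.

\subsection{The potential and the trapped modes}

We now construct $V(y)$ and real solutions of
\begin{equation}\label{ode}
\varphi''+\big(K^2-V-\tau^2(1-\rho)\big)\varphi=0.
\end{equation}
For $(\tau,K)=(\la_k,K_k)$, the solution is defined on blocks $k-1$ and $k$ (on block $k_0$ only if $k=k_0$). For $(\tau,K)=(\nu_k,K'_k)$, it is defined on block $k$. Block $k$ thus carries three solutions, which correspond by \eqref{wn} to the integers of $\mathcal R=\{2k,2k+8,1\}$.

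The potential vanishes outside the gaps. On a gap of length $\ell(1+\eta')$, with local coordinate $y=\ell z$, we take
$$\ell^2V=\chi(z)\sum_{n\in\mathcal R}w_n\cos2\pi nz,\qquad|w|\leq k^{-11}.$$
Here $0\leq\chi\leq1$ is supported in $[k^{-10},1-k^{-10}]$, equals $1$ on $[2k^{-10},1-2k^{-10}]$, and has derivatives bounded by powers of $k$. Let $\xi=\ell K$. The Pr\"ufer angle $\vartheta$ of the solution vanishing at $z=0$ satisfies $\partial_z\vartheta=\xi-\xi^{-1}\ell^2V\sin^2\vartheta$. If $\xi=\pi n+O(\eta^2)$ with $n\geq1$, its final value is therefore
\begin{equation}\label{angle}
\vartheta=\xi(1+\eta')+\frac{w_n+O(k^{-10}|w|)}{4\xi},\qquad\text{where }w_n=0\text{ if }n\notin\mathcal R.
\end{equation}
By Brouwer's theorem, we can prescribe the three final angles at any distance $o=O(e^{-\sqrt k/3})$ from the values $\xi(1+\eta')$, with $|w|\leq Cko$.

On the gaps $I_j$ we prescribe the angles $\pi n$, $n\in\mathcal R$. The potential is then the same on all the copies of $I_j$ in the block. We have $|w|\leq\la^{-1/30}$ for $j=0$ and $|w|\leq Ck^2\eta$ for $j\geq1$. A solution vanishing at one end of $\Pi_0$ vanishes at all its junction points.

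Consider now a ridge $[-r,r]$ and set $B=\tau^2\int(1-\rho)$. For each of the three frequencies, $K/B$ and $rB$ are $O(e^{-\sqrt k/3})$. Let $s\in\{1/2,1,2\}$. The solution with $\varphi(-r)=(1+s)/B$ and $\varphi'(-r)=-1$ satisfies
\begin{equation}\label{ridge}
\varphi=\varphi(-r)\big(1+O(e^{-\sqrt k/3})\big)\text{ on the ridge},\qquad\varphi'(r)=s+O(e^{-\sqrt k/3}).
\end{equation}
Its angles at $\pm r$ are $O(e^{-\sqrt k/3})$ modulo $\pi$. We can thus choose $V$ on the two adjacent end gaps (with $z$ reversed in the right one) so that $\varphi$ vanishes at their other ends. In this way, the amplitude of each solution can be multiplied by $1/2$, $1$ or $2$ from one cell to the next, up to a factor $1+O(e^{-\sqrt k/4})$.

In cell $i$ of block $k$, we give the three solutions the amplitude $2^{-|i|}$, with two exceptions. The solution of frequency $\la_{k+1}$ has amplitude $1$ for $i\geq0$. If $k>k_0$, the solution of frequency $\la_k$ has amplitude $1$ for $i\leq0$. Each solution then has a unimodal profile, and its size is $O(\la^{-19})$ in its two extreme cells. We cut it off there.

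Multiplying by $\cos m_k\theta$, or by $\cos m'_k\theta$, and normalizing in $L^2(\Omega)$, we get the \emph{main mode} $e_k$ and the \emph{idler} $e'_k$ of level $k$. These modes are orthonormal. For such a mode $e$, we denote by $m_e,\la_e,K_e$ its parameters.

On the gaps $I_0$, the three profiles are multiples of $\sin\pi nz+O(\la^{-1/40})$. We set $g=\la^{-2\eps}\chi_0(kz)$ on one gap $I_0$ of the central cell of each block, and $g=0$ elsewhere. Here $\chi_0\geq0$ is a fixed non-zero function of $C_c^\infty(1/8,1/4)$. All the derivatives of $V$ and $g$ tend to zero as $k\to\infty$, so these functions are smooth, and $|V|<1$. We define
$$V_0=(1+V)/\rho,\qquad\tilde L=-\Delta+V_0.$$
The modes vanish at the bars. At $z=1/2$ in $I_0$, the main modes are $O(\la^{-1/50})$ and the idler is $\approx1$. Hence, with $\gamma_k=\frac12\|\sqrt{\gamma^w}e_k\|^2$ and $\Gamma_k=\frac12\|\sqrt{\gamma^w}e'_k\|^2$,
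\begin{equation}\label{modes}
\begin{gathered}
\|(\tilde L-\la_e^2)e\|\leq\la^{-10},\qquad\|e\|_{L^\infty}\lesssim1,\qquad\|\sqrt{\gamma^s}e\|^2\lesssim d^3=\kappa\la^{-\eps},\\
C^{-1}\leq\gamma_kT_k\leq C,\qquad\Gamma_k\approx\kappa\la^{\eps_1},\qquad\Big|\int g\,e_k^2e_{k+1}e'_k\Big|\approx\la^{-2\eps}.
\end{gathered}
\end{equation}
For the last estimate, the three profiles have constant signs on the support of $g$, and $2m_k=m_{k+1}+m'_k$.

\section{Estimates of the resolvent and decay of the semigroup}\label{s6}

The linear equations preserve the angular Fourier modes. We denote by $M_m$ the constant of Lemma \ref{wei} for the angular number $m\geq0$, in one of three problems. The \emph{free} problem has the operator $-\Delta$. The \emph{full} problem has the operator $\tilde L$. The \emph{reduced} problem is the full one, except that for $m=m_e$ we compress $\tilde L$ and $\gamma$ to the orthogonal complement of $e$.

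\begin{prop}\label{lin}
Let $b=3+1.1\eps$.
\begin{itemize}
\item[a)] In the free problem, $M_m\leq C(k_0)\jt m^{1+2\eps}$.
\item[b)] In the reduced problem, $M_m\leq C\jt m^b$ with $C$ independent of $k_0$, and $M_m\leq m^{1.6}$ if $m$ is good.
\item[c)] In the full problem, $M_m\lesssim T_k$ if $m$ is special of level $k$.
\end{itemize}
\end{prop}

\begin{demo}
Let $P(\tau)v=F$ with $\tau\geq0$, and set $\Dc=\|F\|\|v\|$. Taking the imaginary part gives $\tau\|\sqrt\gamma v\|^2\leq\Dc$. The equation reads
\begin{equation}\label{res}
v''+\big(K^2-V-\tau^2(1-\rho)\big)v=\rho(i\tau\gamma v-F),\qquad K^2=\tau^2-m^2-1.
\end{equation}
In the free problem, we set $V=0$ and $K^2=\tau^2-m^2$ instead.

In the reduced problem with $m=m_e$, a multiple of $e$ must be added to $F$. Pairing with $e$ and using \eqref{modes}, we bound its coefficient by $\|F\|+\sqrt\tau\la^{-1}\Dc^{1/2}+\la^{-10}\|v\|$. In all the estimates below, the second term can be included in the terms in $\Dc$ and the third is absorbed. We omit this correction. Note also that, if $\Lc\geq1$, the bound $\|v\|^2\leq\Lc(\|F\|^2+\Dc)$ implies $\|v\|\leq2\Lc\|F\|$.

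\step{Step 1: the easy frequencies}
If $K^2\leq1$, the real part and Poincar\'e's inequality give $\|v\|\leq C\|F\|$. From now on, $K\geq1$.

Suppose that $\tau\geq2m+4$ or $\tau^{1+\delta}<2^{k_0}$. Caccioppoli's inequality in the layer gives a point where $|v'|^2+K^2|v|^2\leq C\tau\Dc$. We also have $\|\tau\gamma v\|_{L^1}^2\leq C\tau\Dc$. We propagate by Gronwall's lemma. In the first case, we use the quantity $|v'|^2+(\tau^2\rho-m^2)|v|^2$ and the bound $\int|\rho'|\leq1$. In the second, we use $\tau^2\int(1-\rho)\leq1$. We obtain $|v'|^2+K^2|v|^2\leq C(\tau\Dc+\|F\|^2)$ everywhere. Thus $\|v\|\leq C\|F\|/\tau$ in the first case, and $\|v\|\leq C\tau\|F\|$ in the second. The second case does not occur for good $m$, since $\tau\geq m$.

It remains to consider $m\leq\tau\leq2m+4$ with $\tau^{1+\delta}\geq2^{k_0}$. Steps 2 to 4 concern the blocks with $\tau^{1/3}\leq\la\leq\tau^{1+\delta}$. On such a block, $\tau\int\gamma^w\leq1$, and $\tau\gamma\leq1$ on the ridges. The strength of a strip of order $i$ is $S_i=2d\tau\eta^i$. We have $S_0\gtrsim\la^{-\eps}$ and $S_{i_*}\leq1$. We call the block \emph{resonant} if the problem is not the free one and $|\xi-\ell K_e|\leq1/10$ for one of the three modes $e$ that it carries. Recall that $\xi=\ell K$.

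\step{Step 2: the cells}
Remove from a cell the strips of order less than $i$, and let $J$ be one of the remaining intervals. It contains all the bars of a copy of $\Pi_i$. Set
$$\Ac=\sup_J\big(|v|+|v'|/K\big),\qquad\err=\|F\|/K+\big(S_i^{-1/2}+(1+S_i)^{1/2}/K\big)\Dc^{1/2}.$$
Below, constants may depend on $\delta$. We have $\|\tau\gamma v\|_{L^1(J)}^2\leq C(1+S_i)\Dc$. So $v$ is within $C\err$, in the norm defining $\Ac$, of a solution $v_0$ of \eqref{ode}. Since $\int|V|\leq1$, the quantity $|v_0|+|v_0'|/K$ varies by a bounded factor on $J$.

The mean of $|v|^2$ on a strip of order $i$ is at most $C\Dc/S_i$, and $v_0$ is a sinusoid there. If $dK\geq\eta^3$, this gives $\Ac\lesssim\err$. In any case, $v_0=O(\err+dK\Ac)$ at the bars of order $i$.

Let $\vartheta_j$ be the final angle on $I_j$ of the solution of \eqref{ode} vanishing at its origin. We claim that
\begin{equation}\label{mis}
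\Ac\max_j|\sin\vartheta_j|\leq C(\err+dK\Ac).
\end{equation}
Indeed, the first two bars of $\Pi_i$ enclose a copy of $\Pi_{i+1}$. So the solution vanishing at the origin of $\Pi_{i+1}$, scaled to amplitude $\Ac$, is $O(\err+dK\Ac)$ at its end. All the copies carry the same potential. Hence $v_0=O(\err+dK\Ac)$ at the end of each copy which follows a bar. The same bound therefore holds at both ends of each inserted gap $I_j$, which gives \eqref{mis}.

Assume that the block is not resonant and $dK\leq\eta^3$. We check that $\max_j|\sin\vartheta_j|\geq\eta^2/4$. If $\operatorname{dist}(\xi,\pi\mathbb Z)\geq\eta^2/2$, take $j=0$. Otherwise $\xi=\pi n+O(\eta^2)$, with $n\geq1$ because $\xi\geq\ell$, and $w_n=0$ in \eqref{angle}. Let $j\geq1$ be minimal with $\xi\eta^j\leq1$. Then $j\leq j_*$ and $\xi\eta^j>\eta$. By \eqref{angle}, $\vartheta_j=\pi n+\xi\eta^j+o(\eta)$, which proves the bound. We can thus absorb $dK\Ac$ in \eqref{mis}, and $\Ac\lesssim\err$ again.

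We choose $i$ minimal such that $S_i\leq K$. Then $S_i\geq\min(S_0,\eta K)$. So, in a non-resonant block,
\begin{equation}\label{cell}
\Ac^2\lesssim\|F\|^2/K^2+\Dc/\min(S_0,K).
\end{equation}
On the removed strips, we directly have $\int|v|^2\lesssim\Dc$.

\step{Step 3: the ridges}
On a ridge $[-r,r]$, write \eqref{res} as $v''+Qv=F_1$, with $Q=K^2-\tau^2H\zeta(y/r)$ and $\|F_1\|\lesssim\|F\|+\Dc^{1/2}$. Let $\Ac$ bound $|v|+|v'|/K$ at both ends.

On the set $\{Q\geq K^2/2\}$, the function $Q$ is monotone on each side of $0$. Gronwall's lemma for $|v'|^2+Q|v|^2$ gives $|v|+|v'|/K\leq C(\Ac+\|F_1\|/K)$ there. The complement is an interval, which is empty unless $K^2\leq2\tau^2H$. On it, $yQ'\geq K^2y^2$, because $-s\zeta'(s)\geq2s^2\zeta(s)$. We integrate over this interval the identity
$$\big(y(|v'|^2+Q|v|^2)+\operatorname{Re}\bar vv'\big)'=2|v'|^2+yQ'|v|^2+\operatorname{Re}F_1(2y\bar v'+\bar v).$$
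This gives $\|v'\|^2+K^2\|yv\|^2\leq C(K^2\Ac^2+\|F_1\|^2+\|F_1\|\|v\|)$. Integrating $(y|v|^2)'$ gives $\|v\|^2\leq C(\Ac^2+\|F_1\|^2)+2\|yv\|\|v'\|$. Altogether, on the ridge,
\begin{equation}\label{top}
\|v\|^2\leq C\big(1+K\mathbf 1_{K^2\leq2\tau^2H}\big)\Ac^2+C\|F_1\|^2,\qquad\sup|v|\leq C(K\Ac+\|F_1\|).
\end{equation}
If $K^2\leq2\tau^2H$, then $K\lesssim\tau/\la\approx\la^\eps S_0$. So \eqref{cell} and \eqref{top} give
\begin{equation}\label{loss}
\|v\|^2_{L^2(\text{block})}+\Ac^2\lesssim\Lc\,(\|F\|^2+\Dc),
\end{equation}
with $\Lc=\la^\eps$ in a non-resonant block. The last ridge of a block also involves the next block, and is dealt with in Step 5.

\step{Step 4: the resonant blocks}
Now $K\lesssim1$. What follows only requires $|\xi-\ell K_e|\leq1/5$. We apply \eqref{mis} to a whole cell, with $i=0$. Since $|\sin\vartheta_0|\geq|\xi-\ell K_e|/2$, we get
$$|K-K_e|\Ac\lesssim\err',\qquad\err'=\|F\|+(S_0+S_0^{-1})^{1/2}\Dc^{1/2}+d\Ac.$$
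Let $\varphi$ be the profile of $e$ before the cut-off, scaled to amplitude $1$ on this cell. It vanishes at the bars, and $|v|\lesssim\err'$ at those of order $0$. Hence $v-c\varphi$ is $\lesssim\err'$ in $C^1$ on the cell, for some constant $c$.

Consider a ridge crossed by $\varphi$, and let $\Ac$ be the larger amplitude of $v$ on the two adjacent cells. By \eqref{ridge}, $|\varphi|\approx1$ on the ridge. By \eqref{top}, the function $w=v/\varphi$ satisfies
$$(\varphi^2w')'=(\tau^2-\la_e^2)(1-\rho)\varphi^2w+R,\qquad\|R\|_{L^1}\lesssim\err'.$$
At each end, $|w'|+|w-c|\lesssim\err'$, where $c$ is the constant of the adjacent cell.

\emph{Case $m\neq m_e$.} Set $D=\min(1,|\tau^2-\la_e^2|/\la_e^2)$. Since $\tau^2-\la_e^2=m^2-m_e^2+K^2-K_e^2$, we have $D\gtrsim\min(1,|m-m_e|/\la)$. We claim that $D\sup|w|\lesssim\err'$. If $\tau\geq2\la_e$, we multiply the equation by $\bar w$ and integrate by parts: the two quadratic terms have the same sign. If $\tau\leq2\la_e$, one integration and $rB=o(1)$ bound the oscillation of $w$ by $o(1)\sup|w|+\la^{C\delta}\err'$. Integrating the equation over the ridge then gives the claim.

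Thus $D\Ac\lesssim\err'$. Since $D\gtrsim\la^\eps d$, the term $d\Ac$ is absorbed. So \eqref{loss} holds with $\Lc=(S_0+S_0^{-1})/D^2$.

\emph{Case $m=m_e$.} Now $\tau\approx\la$ and $\tau^2-\la_e^2=K^2-K_e^2$. The analysis applies to all the cells on which $\varphi$ is defined, and we let $\Ac$ be the largest amplitude of $v$ on them. The whole right-hand side of the equation for $w$ is $\lesssim\err'$ in $L^1$. So the constants $c$ of two adjacent cells, for the same scaling of $\varphi$, differ by $\lesssim\err'$.

We scale $\varphi$ to have maximal amplitude $1$ and move outwards from a cell where this maximum is reached. There are $O(k)$ cells, and the amplitude of $\varphi$ is non-increasing along the way, up to a bounded factor. Hence $|v-c_0\varphi|\lesssim\err'$ on all of them and on the ridges between them, with a single constant $c_0$.

In the reduced problem, $v\perp e$ gives $|c_0|\lesssim\err'$. So \eqref{loss} holds with $\Lc=\la^\eps$. In the full problem, we use $\gamma\geq1/T_k$ to bound $\|v\|$ on the block, hence $c_0$. So \eqref{loss} holds with $\Lc=T_k/\tau$.

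\step{Step 5: conclusion}
On the layer, $\|v\|^2\leq\Dc/\tau$. On the blocks with $\la\leq\tau^a$, we have $\gamma\geq\tau^{-a(3+3\eps)}$, so $\|v\|^2\leq\tau^{3a-1+3a\eps}\Dc$ on their union. We use this with $a=1/3$ in the free problem and $a=1/2$ in the others.

Steps 2 to 4 apply to the $O(\ln\tau)$ blocks with $\tau^a<\la\leq\tau^{1+\delta}$. A ridge between two of them is estimated by \eqref{top}, with the larger of the two bounds. Beyond the last cell of these blocks, $\tau^2\int(1-\rho)+\tau\int\gamma\leq1$. So the bound on $\Ac$ propagates up to $y_*$ by Gronwall's lemma.

We now collect the losses, up to a factor $\tau^{C\delta}$. In the free problem, $\|P(\tau)^{-1}\|\lesssim\tau^\eps$, which gives a). In a resonant block with $m\neq m_e$, there are two cases:
\begin{itemize}
\item if $\tau\geq2\la_e$, then $D=1$ and $\Lc\lesssim\tau^{1/2}$;
\item otherwise $\tau\approx\la$ and $\Lc\lesssim\tau^\eps\max(1,\tau/|m-m_e|)^2$.
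\end{itemize}
In the reduced problem, we therefore have $\|P(\tau)^{-1}\|\lesssim\tau^{2+\eps}$ for all $m$, and $\|P(\tau)^{-1}\|\lesssim\tau^{1/2+2\eps}$ for good $m$. This gives b). The additional loss $T_k/\tau$ in the full problem gives c).
\end{demo}

The $D(A)$ norm controls $\|\jt{\partial_\theta}U\|_X$. So Lemma \ref{wei} and a) give
$$h(t)\leq C\sup_m\jt m^{-1}e^{-t/M_m}\leq Ct^{-1/(1+2\eps)}.$$
This proves part a) of Theorem \ref{th2}.

\section{The energy cascade and proof of Theorem \ref{th2}}\label{s7}

We solve $\partial_t^2u+\gamma\partial_tu+\tilde Lu+gu^3=0$ with
$$u(0)=0,\qquad\partial_tu(0)=2^{-1/2}e_{k_0}+\sum_{k>k_0}2^{-\delta k}e_k.$$
The data belong to $H^{1+\sigma}\times H^\sigma$ for $\sigma<\delta$, and the solution is even in $\theta$. We now define the norm of $X$ with $\tilde L$. Here and below, $o(1)$ refers to $k_0\to\infty$. Then $\|U(t)\|_X^2\leq2E(0)=1/2+o(1)$. We write
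$$u=u^\sharp+v,\qquad u^\sharp=\sum_ex_e(t)\,e,\qquad v\perp e\text{ for all }e,\qquad a_e=(\la_ex_e+i\dot x_e)e^{i\la_et}.$$
We have $|a_e|\leq1$. We denote by $a_k$ and $c_k$ the amplitudes of $e_k$ and $e'_k$. Set
$$\Theta_k=\la^\delta T_k=2^{kb'},\qquad\bar t=t+\Theta_{k_0},\qquad\omega=\bar t^{\,1/b'},\qquad\Lambda=\bar t^{\,1/b},$$
where $b'=3+2\eps+\eps_1+\eps_2+\delta$. Then $\omega\geq2^{k_0}$ and $\omega^{1+\eps/4}\leq\Lambda\leq\omega^{1+\eps}$. With an index $m$ denoting the angular Fourier component, we define, for $j=0,1$,
$$\|w\|_{q,j}=\sum_m\jt m^j\|w_m\|_{L^q_y},\qquad\Nc_j=\sum_m\jt m^{j-1}\|(v_m,\partial_tv_m)\|_X.$$
Then $\|v\|_{2,j}\leq C\Nc_j$ and $\|v\|_{\infty,0}\leq C(\Nc_0\Nc_1)^{1/2}$.

\subsection{Reduction to the trapped modes}

\begin{prop}\label{boot}
For all $t\geq0$,
\begin{align}
\Nc_j(t)&\leq\Lambda^{j-5/3}&&\text{for }j=0,1,\label{H1}\\
|a_e(t)|&\leq\la^{-\eps_1}\Theta_k/t&&\text{if $e$ has level $k$ and }t\geq\Theta_k.\label{H2}
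\end{align}
\end{prop}
\begin{demo}
The equation is locally well posed for the norm $\sum_m\|U_m\|_X$. This norm stays finite as long as $\|u\|_{\infty,0}$ is bounded, which \eqref{H1} ensures. So $\Nc_j$ is continuous, and $\Nc_j(0)=0$. It suffices to assume both bounds on $[0,t_*)$ and to prove them on $[0,t_*]$ with a factor $1/2$.

\step{Step 1: the remainder}
In this step, $\lesssim$ also allows a factor $\omega^{C\delta}$. Let $\alpha_k=\min(1,(\la/\omega)^3)$. The three modes of block $k$ satisfy $|a_e|\leq C\alpha_k$. Summing over the blocks, we get
$$\|g(u^\sharp)^2\|_{\infty,j}\lesssim\omega^{j-2-2\eps},\qquad\|gu^\sharp\|_{\infty,j}\lesssim\omega^{j-1}.$$
Moreover $\|v\|_{\infty,0}\leq C\Lambda^{-7/6}$. Hence $F^1=g(u^3-(u^\sharp)^3)$ satisfies
\begin{equation}\label{F1}
\|F^1\|_{2,j}\lesssim\omega^{-2-2\eps}\Lambda^{j-5/3}.
\end{equation}
The function $v$ solves the reduced problem with zero data. Its sources are the projections of $-F^1$, $-g(u^\sharp)^3$, $-\sum\dot x_e\gamma e$ and $-\sum x_e(\tilde L-\la_e^2)e$. We estimate them with Lemma \ref{wei} and Proposition \ref{lin} b).

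On block $k$, the term $g(u^\sharp)^3$ has size $\lesssim\kappa\alpha_k^3$. It has a bounded number of Fourier components, all good and with $m\approx\la$. Its contribution to $(v,\partial_tv)$ in $X$ is $\lesssim\la^{1.6}\kappa\alpha_k$. For $\dot x_e\gamma e$, the second estimate of Lemma \ref{wei} gives a contribution $\lesssim\la^{0.8}\|\sqrt\gamma e\|\alpha_k\lesssim\la^{-0.7}\alpha_k$. The last source contributes less. Together, these three sources contribute to $\Nc_j$ at most
$$\sum_k\la^{j-1.7+C\delta}\alpha_k\lesssim\omega^{j-1.7},$$
which is $o(1)\Lambda^{j-5/3}$.

For $F^1$, we use $\sup_m\jt m^{-n}e^{-t/M_m}\leq C(1+t)^{-n/b}$ for $n=1,2$. Its contribution to $\Nc_1(t)$ is at most
$$C\int_0^t(1+t-s)^{-1/b}\|F^1(s)\|_{2,1}\,ds.$$
For $\Nc_0(t)$, the integrand is $(1+t-s)^{-1/b}\|F^1\|_{2,0}$ where $\bar s\geq\bar t/2$, and $\bar t^{\,-2/b}\|F^1\|_{2,1}$ elsewhere. The bound \eqref{F1} for $j=1$ decays more slowly than $\bar s^{\,-0.9}$. So both contributions are
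$$\lesssim\frac{\bar t\,\omega^{-2-2\eps}}\Lambda\,\Lambda^{j-5/3}\leq\omega^{-\eps/5}\Lambda^{j-5/3}.$$
This improves \eqref{H1}.

\step{Step 2: the amplitude equations}
For a mode $e$ of level $k$,
$$\dot a_e=-ie^{i\la_et}\big(\jt{g(u^\sharp)^3,e}+\jt{\gamma^we,e}\dot x_e+r_e\big),$$
$$r_e=\jt{F^1,e}+\jt{\gamma^s\partial_tu,e}+\jt{\gamma^w\partial_tv,e}+\jt{u,(\tilde L-\la_e^2)e}.$$
We restrict to times $t\leq\Theta_k\la^{\eps_2}$ and integrate $|r_e|$. By \eqref{H1}, the first term is $\lesssim\la^{-2}\Lambda^{-5/3}+\la^{-2\eps}\Lambda^{-4}$, with integral $\lesssim\la^{-2\eps}$. Since $\int_0^\infty\|\sqrt\gamma\partial_tu\|^2\leq1$, the second has integral at most $\sqrt t\,\|\sqrt{\gamma^s}e\|\leq\la^{-0.4\eps}$. The third is at most $C\la^{-3}\Lambda^{-2/3}$, with integral at most $\la^{-1/2}$. The fourth is negligible.

The other terms are monomials in the amplitudes, with coefficients at most $\la^{-3}$ and oscillating factors. Apart from $2\la_e$, the frequencies are sums of four terms taken in $\{\pm\la_j,\pm\la_{j+1},\pm\nu_j\}$, for a block $j$ carrying $e$. Each is within $o(1)$ of the corresponding sum of integers. Since $m'_j/m_j$ is small, this integer vanishes only for the trivial pairings and for $2m_j-m_{j+1}-m'_j$. In these cases the frequency is exactly zero.

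We remove all the other monomials by one integration by parts. This changes the amplitudes by $O(\la^{-2})$, and adds errors with integral at most $\la^{-1}$. Keeping the same names, we obtain
\begin{equation}\label{amp}
\begin{aligned}
\dot a_k&=-2i\la_k\big(2R_k\bar a_ka_{k+1}c_k+R_{k-1}a_{k-1}^2\bar c_{k-1}\big)-(\gamma_k+i\sigma_k)a_k+r_k,\\
\dot c_k&=-2i\nu_kR_ka_k^2\bar a_{k+1}-(\Gamma_k+i\sigma'_k)c_k+r'_k.
\end{aligned}
\end{equation}
Here $R_k=3\int ge_k^2e_{k+1}e'_k\big/(16\la_k^2\la_{k+1}\nu_k)$ is real and $R_{k_0-1}=0$. The functions $\sigma_k(t)$ and $\sigma'_k(t)$ come from the trivial pairings and are real. Moreover,
\begin{equation}\label{sizes}
\la|R_k|\approx\kappa,\qquad|\sigma_k|+|\sigma'_k|\lesssim\kappa,\qquad\int_0^t(|r_k|+|r'_k|)\leq\la^{-\eps/3}.
\end{equation}
With $J_k=4R_k\operatorname{Im}(a_k^2\bar a_{k+1}\bar c_k)$, it follows that
\begin{equation}\label{flux}
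\begin{aligned}
\partial_t|a_k|^2&=\la_k(J_{k-1}-2J_k)-2\gamma_k|a_k|^2+2\operatorname{Re}\bar a_kr_k,\\
\partial_t|c_k|^2&=\nu_kJ_k-2\Gamma_k|c_k|^2+2\operatorname{Re}\bar c_kr'_k.
\end{aligned}
\end{equation}

\step{Step 3: the extinction of old modes}
Let $Z^2=|a_k|^2+2(\la_k/\nu_k)|c_k|^2$. The terms in $J_k$ cancel in its derivative, so
$$\dot Z\leq-\gamma_kZ+\la^{C\delta}\big(\kappa|a_{k-1}|^2|c_{k-1}|+|r_k|+|r'_k|\big).$$
We integrate from $\Theta_k/2\geq\Theta_{k-1}$. We use \eqref{H2} at level $k-1$ and $\gamma_k\Theta_k\geq\la^\delta/C$. For $\Theta_k\leq t\leq\Theta_k\la^{\eps_2}$, we get
$$Z\lesssim\kappa T_k\la^{-3\eps_1}+\la^{-\eps/3}\lesssim\la^{-2\eps_1+\eps_2}.$$
This improves \eqref{H2} on this interval.

For $t\geq\Theta_k\la^{\eps_2}$, we apply Duhamel's formula on $[t/2,t]$ to the whole Fourier component $m_e$ of $U$. We use Proposition \ref{lin} c), which makes the initial term negligible. The component $m_e$ of $g(u^\sharp)^3$ only comes from blocks $j$ with $|j-k|\leq C\ln k$, and \eqref{H2} applies to all their modes. With \eqref{F1}, we get
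$$|a_e(t)|\lesssim T_k\kappa\Big(\frac{\la^{-\eps_1}\Theta_k}t\Big)^3+T_k\omega^{-3.6}\lesssim\la^{-2\eps_1+\eps_2}\frac{\Theta_k}t.$$
This improves \eqref{H2} for these times too.
\end{demo}

\subsection{The transfer of energy}

The equations \eqref{amp}--\eqref{flux} now hold on $[0,\Theta_k\la^{\eps_2}]$ for every $k$. We set $E_k=|a_k|^2$.

\step{Step 1: elimination of the idlers}
Let $d_k=c_k+2i\nu_kR_ka_k^2\bar a_{k+1}/\Gamma_k$. By \eqref{amp} and \eqref{sizes},
$$|\dot d_k+\Gamma_kd_k|\lesssim\kappa|d_k|+\kappa^2/\Gamma_k+|r_k|+|r_{k+1}|+|r'_k|.$$
Recall that $\kappa/\Gamma_k\approx\la^{-\eps_1}$. For $t\leq T_{k+1}$, it follows that
$$\kappa\int_0^t|d_k|\lesssim\la^{-\eps_1}(1+T_k\kappa^2/\Gamma_k)\lesssim\la^{-\eps_1+\eps_2}.$$
Moreover $|\la_kJ_k-G_kE_k^2E_{k+1}|\lesssim\kappa|d_k|$, where
$$G_k=8\la_k\nu_kR_k^2/\Gamma_k\approx\la^{\eps_2}/T_k.$$
Set $w_k=2^k/\la_k=1+o(1)$ and $\Phi_k(t)=2w_k\int_0^tG_kE_k^2E_{k+1}$, with $\Phi_{k_0-1}=0$. These functions are non-decreasing. By \eqref{flux}, for $t\leq T_k$,
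\begin{equation}\label{bal}
w_kE_k(t)=w_kE_k(0)+\Phi_{k-1}(t)-\Phi_k(t)-2\gamma_kw_k\int_0^tE_k+O(\la^{-\eps_1/2}).
\end{equation}
For fixed $t$, $\Phi_j(t)\to0$ as $j\to\infty$. Summing \eqref{bal} over the levels $j\geq k+2$ thus gives $\Phi_{k+1}(T_k)\leq C$.

\step{Step 2: the energy leaves level $k$ before being damped}
Write \eqref{bal} at level $k+1$, and let $Y(t)$ be its right-hand side without the error term. Then $Y(0)\approx1$. As long as $t\leq T_k$ and $Y\geq\la^{-\eps_1/4}$, the ratio $E_{k+1}/Y$ stays in $[1/2,2]$, and
$$\frac{\dot Y}Y\geq\tfrac12G_kE_k^2-CG_{k+1}E_{k+1}E_{k+2}-\frac C{T_k}.$$
In particular $\partial_t(1/Y)\leq CG_{k+1}+C/(T_kY)$, so $Y\gtrsim\la^{-\eps_2}$. Hence the inequality holds on the whole of $[0,T_k]$. We integrate it and use $Y\leq C$ and the Cauchy--Schwarz inequality:
$$G_k\int_0^{T_k}E_k^2\lesssim1+\big(\Phi_{k+1}(T_k)\,G_{k+1}T_k\big)^{1/2}\lesssim\la^{\eps_2/2}.$$
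Since $G_kT_k\approx\la^{\eps_2}$, we deduce that
\begin{equation}\label{avg}
\frac1{T_k}\int_0^{T_k}E_k\leq\la^{-\eps_2/5}.
\end{equation}
In particular, there is a time $t_k\in[T_k/2,T_k]$ such that $E_k(t_k)\leq2\la^{-\eps_2/5}$. The sequence $(t_k)$ is increasing.

\step{Step 3: end of the proof of Theorem \ref{th2}}
Fix $t\geq0$ and set $s_k=\min(t,t_k)$. We have $\Phi_{k-1}(s_k)\geq\Phi_{k-1}(s_{k-1})$. We write \eqref{bal} at time $s_k$ and sum over $k$. The fluxes telescope, and \eqref{avg} bounds the damping terms. Thus
$$\sum_kw_kE_k(s_k)\geq w_{k_0}E_{k_0}(0)-C\sum_k2^{-k\eps_2/5}=\frac12-o(1).$$
The terms with $t_k<t$ have sum $o(1)$. So $\sum_{t_k\geq t}E_k(t)\geq1/2-o(1)$, uniformly in $t$. By \eqref{modes} and the orthogonality of the modes,
$$2E(t)\geq\|U(t)\|_X^2\geq\frac12-o(1).$$
Since $2E(0)=1/2+o(1)$, we have $E(t)\geq E(0)/2$ for all $t\geq0$ when $k_0$ is large. This proves part b) of Theorem \ref{th2}.\hfill$\square$

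\begin{thebibliography}{99}\small
\bibitem{Aro} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} 36 (1957).
\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992).
\bibitem{BSS} M. Blair, H. Smith and C. Sogge, Strichartz estimates for the wave equation on manifolds with boundary, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, \emph{Invent. Math.} 181 (2010).
\bibitem{DLZ} B. Dehman, G. Lebeau and E. Zuazua, Stabilization and control for the subcritical semilinear wave equation, \emph{Ann. Sci. \'Ecole Norm. Sup.} 36 (2003).
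\bibitem{dFG} D. de Figueiredo and J.-P. Gossez, Strict monotonicity of eigenvalues and unique continuation, \emph{Comm. Partial Differential Equations} 17 (1992).
\bibitem{FW} H. Friedrich and D. Wintgen, Interfering resonances and bound states in the continuum, \emph{Phys. Rev. A} 32 (1985).
\bibitem{GG} P. G\'erard and S. Grellier, On a damped Szeg\H{o} equation, \emph{SIAM J. Math. Anal.} 52 (2020).
\bibitem{HR} J. Hale and G. Raugel, Regularity, determining modes and Galerkin methods, \emph{J. Math. Pures Appl.} 82 (2003).
\bibitem{JL13} R. Joly and C. Laurent, Stabilization for the semilinear wave equation with geometric control condition, \emph{Anal. PDE} 6 (2013).
\bibitem{JL20} R. Joly and C. Laurent, Decay of semilinear damped wave equations: cases without geometric control condition, \emph{Ann. H. Lebesgue} 3 (2020); arXiv:1901.06169.
\bibitem{LL} C. Laurent and C. Loyola, Global propagation of analyticity and unique continuation for semilinear waves, arXiv:2407.02866.
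\bibitem{SW} A. Soffer and M. Weinstein, Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations, \emph{Invent. Math.} 136 (1999).
\bibitem{Wei} D. Wei, Diffusion and mixing in fluid flow via the resolvent estimate, \emph{Sci. China Math.} 64 (2021).
\end{thebibliography}
\end{document}
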